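\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\KN}{\mathcal{K}_N}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\udiv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Mean field limit with attractive kernels]{A short proof of the mean field limit with singular attractive kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bresch, Jabin and Wang on the mean field limit of diffusive particle systems with an attractive logarithmic singularity. It covers the whole subcritical regime, and in particular the Patlak--Keller--Segel model. The central large deviation estimate is obtained by dividing the particles into a small group and a large one, and integrating out the large one. It requires no logarithmic Hardy--Littlewood--Sobolev inequality, no discretization of space and no regularization of the singularity. The same estimate controls the growth of the modulated free energy, and the error $N^{-\theta}$ of the original theorem improves to $N^{-1}$.
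\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study $N\geq2$ particles on the torus $\Pi^d=\R^d/\mathbb{Z}^d$, $d\geq 1$, which are driven by independent Brownian motions and by the gradient of an even pair potential $V$,
\begin{equation}\label{sys}
dX_i=-\frac1N\sum_{j\neq i}\nabla V(X_i-X_j)\,dt+\sqrt{2\sigma}\,dB_i,\qquad \sigma>0.
\end{equation}
The model to keep in mind is the attractive logarithm
\begin{equation}\label{logpot}
V(x)=\lambda\log|x|+V_e(x),\qquad \lambda>0,
\end{equation}
where $V_e$ is smooth near the origin and $V$ is periodic and smooth away from it. As $N\to\infty$, the density of particles is expected to solve
\begin{equation}\label{limit}
\partial_t\bar\rho=\sigma\Delta\bar\rho+\udiv(\bar\rho\,\nabla V\star\bar\rho).
\end{equation}
For $d=2$ and the potential \eqref{logpot}, this is the Patlak--Keller--Segel model of chemotaxis. The subcritical regime, where diffusion is stronger than attraction, is $\lambda<2d\sigma$. In the plane it corresponds to masses below $8\pi$ in the usual normalization \cite{BDP}.

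Since the particles may collide, we describe \eqref{sys} by its joint law $\rho_N(t,X^N)$, $X^N=(x_1,\dots,x_N)$, and by the Liouville equation
\begin{equation}\label{liouville}
\partial_t\rho_N=\sigma\sum_{i}\Delta_{x_i}\rho_N+\sum_{i}\udiv_{x_i}\Big(\rho_N\,\frac1N\sum_{j\neq i}\nabla V(x_i-x_j)\Big).
\end{equation}
The aim is to compare $\rho_N$ with $\bar\rho_N=\bar\rho^{\otimes N}$, and its marginals $\rho_{N,k}$ with $\bar\rho^{\otimes k}$. As usual, statements about marginals concern laws that are symmetric in $x_1,\dots,x_N$. Our main result is Theorem~\ref{main} below. For the logarithm it has the following consequence.

\begin{theorem}\label{PKS}
Let $V$ be given by \eqref{logpot} with $\lambda<2d\sigma$. Let $\bar\rho\in L^\infty(0,T;W^{2,\infty}(\Pi^d))$ be a probability density solving \eqref{limit}, with $\inf\bar\rho>0$. There is a constant $C$ such that, for all $N\geq2$ and $k\leq N$, every symmetric entropy solution of \eqref{liouville} with initial datum $\bar\rho(0)^{\otimes N}$ satisfies
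\[
\|\rho_{N,k}-\bar\rho^{\otimes k}\|_{L^\infty(0,T;L^1(\Pi^{dk}))}\leq C\sqrt{k/N}.
\]
\end{theorem}

With a small power of $N$ in place of $N^{-1/2}$, this is due to Bresch, Jabin and Wang \cite{BJW}. Convergence along subsequences had been obtained by Fournier and Jourdain \cite{FJ} for small $\lambda$, and was later extended up to the critical value by Tardy \cite{Tardy}.

The main difficulty in \cite{BJW} is to bound the attractive energy by the relative entropy with a constant smaller than one. This is done there by counting particles in small cubes, mollifying, solving a variational problem with the logarithmic Hardy--Littlewood--Sobolev inequality, and removing the singularity at several scales. Chodron de Courcel, Rosenzweig and Serfaty \cite{CRS} also use coarse graining, and obtain estimates that are uniform in time at high temperature.

More recent work bounds the underlying partition functions uniformly in $N$. For repulsive interactions this leads to the rate $N^{-1}$ in entropy \cite{DGR1,WZ}. For the attractive logarithm, Delgadino, Gvalani and Rosenzweig treat weak coupling in \cite{DGR1}, by decoupling and a moment expansion. In \cite{DGR2}, the closest work to ours, they treat the uniform background at all couplings below the constant of the periodic logarithmic Hardy--Littlewood--Sobolev inequality. They distribute the particles into boxes, discard overcrowded configurations, recenter the kernel in each box and apply a moment bound for centered arrays. Their result includes the long range part of the potential. Here only the short range part needs to be estimated, but around a general background $\bar\rho(t)$.

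Our argument is the following. By Jensen's inequality, it is enough to keep the interactions between a group of $n$ particles and the other $N-n$. Once the first group is frozen, the others are independent particles in the field that it creates. The choice $n=1$, used in \cite{BJW,DGR2}, preserves the threshold $2d\sigma$ but only bounds the partition function by $e^{CN}$. The choice $n\approx N/2$ of classical decoupling \cite{dlPG} makes the field small but doubles the coupling. We take $n\approx\delta N$ with $\delta$ small. The coupling then grows only by a factor $1/(1-\delta)$, and the field is still of order $(\delta N)^{-1/2}$. The resulting loss of $1/\delta$ is harmless, because the short range part of $V$ is as small as we wish in every $L^q$, $q<\infty$.

Section~\ref{sec:main} states the main theorem, reduces it to two propositions and proves the one on the dynamics. Section~\ref{sec:LD} proves the large deviation estimate. Beyond elementary analysis, we use only the bounded differences inequality and, for the marginals, two standard properties of the entropy. The appendix comments on the form of the main estimate and is not needed for its proof.

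\section{Modulated free energy and main quantitative result}\label{sec:main}

\subsection{The modulated free energy and its short range part}

Write $|x|$ for the distance to $0$ in $\Pi^d$. We assume throughout that
\begin{align}
&V \text{ is even and belongs to } C^1(\Pi^d\setminus\{0\}),\label{V1}\\
&V(x)\geq\lambda\log|x|-C\quad\text{for some } 0\leq\lambda<2d\sigma,\label{V2}\\
&|\nabla V(x)|\leq C/|x|.\label{V3}
\end{align}
By \eqref{V3}, $|V(x)|\leq C(1+|\log|x||)$, so that $V\in L^q(\Pi^d)$ for all $q<\infty$. We set $V(0)=0$, and $\nabla V\star\bar\rho$ means $V\star\nabla\bar\rho$.

Let $\mu_N=\frac1N\sum_i\delta_{x_i}$. For a symmetric kernel $f(x,y)$, put $f_1(x)=\int f(x,y)\bar\rho(y)\,dy$, $f_0=\int f_1\bar\rho$, and
\begin{equation}\label{Q}
\begin{split}
Q[f]&=\int_{\{x\neq y\}}f(x,y)\,(d\mu_N-d\bar\rho)^{\otimes2}\\
&=\frac1{N^2}\sum_{i\neq j}f(x_i,x_j)-\frac2N\sum_if_1(x_i)+f_0.
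\end{split}
\end{equation}
For an even potential $P$ we write $\Phi_P=\frac N{2\sigma}\,Q[P(x-y)]$, which is a function of $(t,X^N)$. The relative entropy, used as in \cite{JW}, and the averaged modulated energy of \cite{Du,Se} are
\[
\HN=\frac1N\int\rho_N\log\frac{\rho_N}{\bar\rho_N}\,dX^N,\qquad
\KN=\frac1N\int\Phi_V\,\rho_N\,dX^N.
\]
Their sum is the modulated free energy of \cite{BJW}.

As in that paper, we separate short and long range interactions. Fix a smooth even function $\chi$ on $\R^d$ with $0\leq\chi\leq1$, equal to $1$ on $B(0,1/2)$ and supported in $B(0,1)$. For a radius $\eta<1/2$ to be chosen, let
\[
U(x)=\chi(x/\eta)\,V(x),\qquad W=V-U\in C^1(\Pi^d).
\]
The only quantity that we propagate in time is
\[
\tilde E_N=\frac1N\int\rho_N\Big(\log\frac{\rho_N}{\bar\rho_N}+\Phi_U\Big)\,dX^N.
\]
It is the entropy per particle relative to the modulated Gibbs weight $\bar\rho_Ne^{-\Phi_U}$, a point of view that we take from Rosenzweig and Serfaty \cite{RS}.

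\subsection{The main theorem}

Let $\Omega\subset\Pi^{dN}$ be the open set of configurations of distinct points, and let
\[
G_N=\exp\Big(-\frac1{2\sigma N}\sum_{i\neq j}V(x_i-x_j)\Big).
\]
We use the solutions of \cite[Definition 2.1]{BJW}. As in Section 2.5 of that paper, \eqref{liouville} is read in its flux form.

\begin{definition}\label{entsol}
A family of probability densities $\rho_N\in L^\infty(0,T;L^1(\Pi^{dN}))$ is an entropy solution of \eqref{liouville} with initial datum $\rho_N^0$ if the following holds. For a.e.\ $t$, $\rho_N/G_N\in W^{1,1}_{\rm loc}(\Omega)$. The flux $J=G_N\nabla(\rho_N/G_N)$ satisfies
\begin{equation}\label{flux}
\partial_t\rho_N=\sigma\udiv J,\qquad \rho_N|_{t=0}=\rho_N^0,
\end{equation}
in the sense of distributions on $[0,T)\times\Pi^{dN}$. Finally, for a.e.\ $t$,
\begin{equation}\label{EDI}
\int\rho_N(t)\log\frac{\rho_N(t)}{G_N}+\sigma\int_0^t\!\!\int\frac{|J|^2}{\rho_N}\leq\int\rho_N^0\log\frac{\rho_N^0}{G_N}.
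\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $V$ satisfy \eqref{V1}--\eqref{V3}. Let $\bar\rho\in L^\infty(0,T;W^{2,\infty}(\Pi^d))$ be a probability density solving \eqref{limit}, with $\inf\bar\rho>0$. There is a constant $C$, depending only on $d$, $\sigma$, $V$, $\inf\bar\rho$ and $\|\bar\rho\|_{L^\infty_tW^{2,\infty}_x}$, such that for every $N\geq2$, every entropy solution of \eqref{liouville} and a.e.\ $t\leq T$,
\begin{equation}\label{mainest}
\HN(t)+|\KN(t)|\leq Ce^{Ct}\Big(\HN(0)+|\KN(0)|+\frac1N\Big).
\end{equation}
If moreover $\rho_N$ is symmetric and $\HN(0)+|\KN(0)|=O(N^{-\theta})$ for some $0<\theta\leq1$, then, with $C'$ independent of $N$ and $k\leq N$,
\begin{equation}\label{marg}
\|\rho_{N,k}-\bar\rho^{\otimes k}\|_{L^\infty(0,T;L^1(\Pi^{dk}))}\leq C'\sqrt k\,N^{-\theta/2}.
\end{equation}
\end{theorem}

For $\rho_N^0=\bar\rho(0)^{\otimes N}$ we have $\HN(0)=0$, and $\KN(0)=O(1/N)$ by \eqref{Q}. Theorem~\ref{PKS} is therefore the case $\theta=1$ of \eqref{marg}.

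\begin{remark}
This is \cite[Theorem 2.1]{BJW}, with the error $N^{-1}$ instead of $N^{-\theta}$ and with $C^1$ instead of $C^2$ in \eqref{V1}. We have made explicit the evenness of $V$, the symmetry needed for marginals, and the halving of the exponent in \eqref{marg}, all of which are implicit there. That statement also omits the constant in front of $e^{Ct}$. The constant does appear in its proof (Step 5 of Section 2.3), and the appendix shows that the estimate is false without it.
\end{remark}

\subsection{Proof of Theorem \ref{main}: the main steps}

We may assume that $\HN(0)+|\KN(0)|<\infty$. The constants $C,c>0$ below depend only on the quantities listed in the theorem. We pass from $\rho_N$ to $\bar\rho_N$ by Young's inequality $ab\leq a\log a+e^b$. With $a=\rho_N/\bar\rho_N$ it gives, for any bounded function $\Theta$,
\begin{equation}\label{young}
\int\Theta\,\rho_N\leq N\HN+\int e^{\Theta}\bar\rho_N.
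\end{equation}
The exponential moments are provided by the next proposition, which is proved in Section~\ref{sec:LD}.

\begin{Prop}\label{LD}
Let $p>1$ and $A\geq1$. There are $q<\infty$, $\eps\in(0,1]$ and $C_*$, depending only on $p$ and $A$, with the following property. If $\bar\rho$ is a probability density and $f$ is a symmetric measurable kernel such that
\begin{equation}\label{LDhyp}
\int e^{pf(x,y)}\bar\rho(x)\,dx\leq A,\qquad\|f(\cdot,y)\|_{L^q(\bar\rho)}\leq\eps\qquad\text{for all }y,
\end{equation}
then $\int e^{NQ[f]}\bar\rho_N\,dX^N\leq C_*$ for all $N\geq2$.
\end{Prop}

For a bounded symmetric kernel $g\neq0$, take $p=2$, $A=e^2$ and $f=\pm\eps g/\|g\|_\infty$. With \eqref{young} we recover the inequality of Jabin and Wang \cite{JW}, which has another short proof in \cite{LLN}:
\begin{equation}\label{bounded}
\Big|\int Q[g]\,\rho_N\Big|\leq C\|g\|_\infty\Big(\HN+\frac1N\Big).
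\end{equation}

\medskip
$\bullet$ {\em Step 1: Choice of $\eta$ and coercivity.}
Fix $p>1$ with $p^2\lambda<2d\sigma$, and let $f(x,y)=-\frac p{2\sigma}U(x-y)$, so that $NQ[f]=-p\,\Phi_U$. Since $0\leq\chi\leq1$, the first condition in \eqref{LDhyp} holds for all $\eta$ and $t$ with
\[
A=1+\|\bar\rho\|_{L^\infty_{t,x}}\int_{\Pi^d}e^{-p^2V/(2\sigma)}\,dx,
\]
which is finite by \eqref{V2}. This fixes $q$ and $\eps$. As $\|U\|_{L^q}\leq\|V\|_{L^q(B(0,\eta))}\to0$ when $\eta\to0$, we can now fix $\eta$ such that the second condition holds for all $t$. Hence $\int e^{-p\Phi_U}\bar\rho_N\leq C_*$. Young's inequality gives, pointwise,
\[
\rho_N\Big(\log\frac{\rho_N}{\bar\rho_N}+\Phi_U\Big)\geq\Big(1-\frac1p\Big)\rho_N\log\frac{\rho_N}{\bar\rho_N}-\frac1p\,e^{-p\Phi_U}\bar\rho_N.
\]
So $\tilde E_N$ is well defined in $(-\infty,+\infty]$, and
\begin{equation}\label{coercive}
Y_N:=\tilde E_N+\frac{C_*+1}N\geq\Big(1-\frac1p\Big)\Big(\HN+\frac1N\Big).
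\end{equation}
In particular, when $\tilde E_N$ is finite, so is $\HN$, and $\Phi_U\rho_N$ is integrable.

\medskip
$\bullet$ {\em Step 2: The free energy inequality.}
Equation \eqref{limit} is the continuity equation $\partial_t\bar\rho+\udiv(\bar\rho u)=0$ for the velocity
\[
u=-\sigma\nabla\log\bar\rho-V\star\nabla\bar\rho\in L^\infty(0,T;W^{1,\infty}(\Pi^d)).
\]
The kernel $g(x,y)=\nabla U(x-y)\cdot(u(x)-u(y))$ is symmetric by \eqref{V1} and bounded by \eqref{V3}. We prove the following in Section~\ref{sec:dyn}.

\begin{Prop}\label{dyn}
We have $\tilde E_N\in L^\infty(0,T)$ and, for a.e.\ $t$,
\[
\tilde E_N(t)\leq\tilde E_N(0)+\int_0^t\!\!\int\Big(\frac1{2\sigma}Q[g]+\frac\sigma{4N}|\nabla\Phi_W|^2\Big)\rho_N\,dX^N\,ds.
\]
\end{Prop}

\medskip
$\bullet$ {\em Step 3: The right-hand side.}
The term $Q[g]$ is covered by \eqref{bounded}. For the other one, \eqref{Q} gives
\[
\sigma N\,\nabla_{x_i}\Phi_W=\sum_{j\neq i}\big(\nabla W(x_i-x_j)-\nabla W\star\bar\rho(x_i)\big)-\nabla W\star\bar\rho(x_i).
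\]
Under $\bar\rho_N$ and for fixed $x_i$, this is a sum of $N-1$ independent, centered, bounded vectors, plus a bounded term. By Hoeffding's inequality (the scalar case of Lemma~\ref{hoeffding} below), each of the $dN$ partial derivatives $\partial\Phi_W$ satisfies $\int\exp(cN|\partial\Phi_W|^2)\,\bar\rho_N\leq C$. Applying \eqref{young} to each of them and summing, we find
\[
\frac1N\int|\nabla\Phi_W|^2\rho_N\leq C\Big(\HN+\frac1N\Big).
\]

\medskip
$\bullet$ {\em Step 4: Conclusion.}
By Steps 2 and 3 and \eqref{coercive}, $Y_N(t)\leq Y_N(0)+C\int_0^tY_N\,ds$. Gronwall's lemma gives $Y_N(t)\leq e^{Ct}Y_N(0)$. Since $W$ is bounded, \eqref{bounded} shows that
\[
|\HN+\KN-\tilde E_N|=\frac1N\Big|\int\Phi_W\rho_N\Big|\leq C\Big(\HN+\frac1N\Big).
\]
Together with \eqref{coercive}, this yields
\[
c\,Y_N\leq\HN+|\KN|+\frac1N\leq C\,Y_N,
\]
and \eqref{mainest} follows.

For \eqref{marg}, recall that the entropy relative to a product measure is at least the sum of the relative entropies of the marginals on disjoint blocks of variables. If $\rho_N$ is symmetric, we use $\lfloor N/k\rfloor\geq N/(2k)$ blocks of size $k$. The Csisz\'ar--Kullback--Pinsker inequality then gives
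\[
\|\rho_{N,k}-\bar\rho^{\otimes k}\|_{L^1}^2\leq2\int\rho_{N,k}\log\frac{\rho_{N,k}}{\bar\rho^{\otimes k}}\leq4k\,\HN.
\]
This proves the theorem.\qed

\subsection{Free energy control: proof of Proposition \ref{dyn}}\label{sec:dyn}

For $W=0$, this is the computation of \cite{BJW}. The long range force is absorbed by the dissipation, as is customary in the relative entropy method, so that its energy needs no separate evolution equation. Set
\[
\bu(t,X^N)=(u(t,x_1),\dots,u(t,x_N)),\qquad D=\partial_t+\bu\cdot\nabla,
\]
and consider the test function
\begin{equation}\label{Psi}
\Psi=\log\frac{\bar\rho_N}{G_N}-\Phi_U
=\sum_i\Big(\log\bar\rho+\frac{V\star\bar\rho}\sigma\Big)(x_i)-\frac N{2\sigma}\int\bar\rho\;V\star\bar\rho+\Phi_W.
\end{equation}
The singular terms have cancelled. As $\partial_t\bar\rho=-\udiv(\bar\rho u)$ is bounded, $\Psi$ is Lipschitz in $(t,X^N)$, and
\begin{equation}\label{Psi2}
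\nabla\Psi=\nabla\Phi_W-\frac\bu\sigma,\qquad
N\tilde E_N=\int\rho_N\log\frac{\rho_N}{G_N}-\int\rho_N\Psi.
\end{equation}
By \eqref{Psi2}, \eqref{coercive} and \eqref{EDI}, $\tilde E_N$ is bounded in time and the dissipation $\int_0^T\!\int|J|^2/\rho_N$ is finite. In particular $J\in L^1((0,T)\times\Pi^{dN})$ by the Cauchy--Schwarz inequality. After mollification, we may therefore test \eqref{flux} with $\Psi$. Write $J=\rho_Nv$ and subtract the result from \eqref{EDI}:
\[
N\tilde E_N(t)-N\tilde E_N(0)\leq\int_0^t\!\!\int\rho_N\big(-\sigma v\cdot(v-\nabla\Psi)-\partial_t\Psi\big).
\]
With $w=v-\nabla\Psi$, the first identity in \eqref{Psi2} gives
\[
-\sigma v\cdot w=-\sigma|w|^2-\sigma\nabla\Phi_W\cdot w+\bu\cdot w\leq\frac\sigma4|\nabla\Phi_W|^2+\bu\cdot v-\bu\cdot\nabla\Psi.
\]
Hence
\begin{equation}\label{dyn1}
N\tilde E_N(t)-N\tilde E_N(0)\leq\int_0^t\!\!\int\Big(\frac\sigma4|\nabla\Phi_W|^2\rho_N+\bu\cdot J-\rho_ND\Psi\Big).
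\end{equation}

On $\Omega$ we have $J=\nabla\rho_N-\rho_N\nabla\log G_N$. Since $D\log\bar\rho_N=-\udiv\bu$, an integration by parts gives, for a.e.\ time,
\begin{equation}\label{ipp}
\int\bu\cdot J=-\int\rho_N\big(\udiv\bu+\bu\cdot\nabla\log G_N\big)=\int\rho_N\,D\log\frac{\bar\rho_N}{G_N}.
\end{equation}
To justify it, replace $\bu$ by $\zeta_\delta\bu$, where $\zeta_\delta=\prod_{i<j}\big(1-\chi((x_i-x_j)/\delta)\big)$ has compact support in $\Omega$. Both $\bu\cdot\nabla\log G_N$ and $\bu\cdot\nabla\zeta_\delta$ involve $u$ only through the differences $u(x_i)-u(x_j)=O(|x_i-x_j|)$. They are therefore bounded uniformly in $\delta$. The second one tends to $0$ pointwise on $\Omega$, so \eqref{ipp} follows by dominated convergence as $\delta\to0$.

By \eqref{ipp} and \eqref{Psi}, the last two terms in \eqref{dyn1} have the same integral as $\rho_ND\Phi_U$. It remains to check that $D\Phi_U=\frac N{2\sigma}Q[g]$, which we do for each of the three terms in \eqref{Q}. First, $D\,[U(x_i-x_j)]=g(x_i,x_j)$ on $\Omega$. Next, the continuity equation gives
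\[
(\partial_t+u\cdot\nabla)(U\star\bar\rho)(x)=\int U(x-y)\udiv_y\big[\bar\rho(y)(u(x)-u(y))\big]\,dy=g_1(x).
\]
In this integration by parts, the boundary term on $|x-y|=\delta$ is $O(\delta^d|\log\delta|)$ and vanishes in the limit. Finally, by the continuity equation again, $\frac d{dt}\int\bar\rho\;U\star\bar\rho=\int g_1\bar\rho=g_0$.\qed

\section{The large deviation estimate}\label{sec:LD}

In this section $x_1,x_2,\dots$ are independent with law $\bar\rho$, $\E$ is the corresponding expectation, and $\|\cdot\|_q$ is the norm of $L^q(\bar\rho)$.

\subsection{Hoeffding's inequality in $L^q$}

We use McDiarmid's bounded differences inequality \cite{McD}. It states that if $Z$ is a function of $n$ independent variables which changes by at most $L$ when one of them is modified, then $\mathbb{P}(Z\geq\E Z+s)\leq\exp(-2s^2/(nL^2))$ for $s>0$. The next lemma is classical (see Pinelis \cite{Pi} for sharper versions), and we include its proof.

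\begin{lemma}\label{hoeffding}
Let $q\geq2$ be an even integer and $b>0$. Assume that $\|h(\cdot,y)\|_q\leq b$ for all $y$, and that $\int h(x,y)\bar\rho(y)\,dy=0$ for all $x$. Then $\phi=\frac1n\sum_{i=1}^nh(\cdot,x_i)$ satisfies
\[
\E\exp\Big(\frac{n\|\phi\|_q^2}{8b^2}\Big)\leq2e^{q^2/16}.
\]
\end{lemma}

\begin{proof}
Let $Z=n\|\phi\|_q$ and expand
\[
\E Z^q=\sum_{i_1,\dots,i_q}\E\int h(x,x_{i_1})\cdots h(x,x_{i_q})\,\bar\rho(x)\,dx.
\]
Each term is at most $b^q$ by H\"older's inequality, and it vanishes if some index occurs exactly once. The remaining terms involve at most $q/2$ distinct indices, so there are at most $n^{q/2}(q/2)^q$ of them. Thus $\E Z\leq\frac q2b\sqrt n$.

Modifying one $x_i$ changes $Z$ by at most $2b$. So $R=(Z-\E Z)_+^2/(4nb^2)$ satisfies $\mathbb{P}(e^R>s)\leq s^{-2}$ for $s>1$, and $\E e^R\leq2$. The lemma follows, because $Z^2/(8nb^2)\leq q^2/16+R$.
\end{proof}

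\subsection{Proof of Proposition \ref{LD}}

Choose an even integer $q\geq4$ so large that $r=q/(q-2)$ satisfies $r^2\leq p$, and set
\[
B=1+Ae^{3p},\qquad\eps=(32\,pqB)^{-1/2}\leq 1.
\]

\medskip
$\bullet$ {\em Step 1: Centering.}
By \eqref{LDhyp} and symmetry, $|f_1|\leq\eps$ and $|f_0|\leq\eps$. The centered kernel
\[
h(x,y)=f(x,y)-f_1(x)-f_1(y)+f_0
\]
of Hoeffding \cite{Ho} is symmetric and has mean zero in each variable. For all $y$,
\begin{equation}\label{h}
\|h(\cdot,y)\|_q\leq4\eps,\qquad\int e^{ph(x,y)}\bar\rho(x)\,dx\leq Ae^{3p}=B-1.
\end{equation}
With $S=\frac1N\sum_{i\neq j}h(x_i,x_j)$, formula \eqref{Q} gives
\[
NQ[f]=S-\frac2N\sum_if_1(x_i)+f_0\leq S+3.
\]
It is therefore enough to bound $\E e^S$.

\medskip
$\bullet$ {\em Step 2: Splitting the particles.}
Let $n=1+\lfloor2(N-1)/q\rfloor$ and $m=N-n$. Then $m\geq(N-1)/r>0$ and $n\geq2(N-1)/q$, so that
\begin{equation}\label{nm}
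a:=\frac{N-1}m\leq r,\qquad m\leq\frac{qn}2.
\end{equation}
Let $I$ be a uniformly chosen subset of $\{1,\dots,N\}$ with $n$ elements. For $i\neq j$, the probability that $i\in I$ and $j\notin I$ is $nm/(N(N-1))$. Hence $S$ is the average over $I$ of
\[
S_I=a\sum_{j\notin I}\,\frac1n\sum_{i\in I}h(x_j,x_i).
\]
All the $S_I$ have the same law, so Jensen's inequality gives $\E e^S\leq\E e^{S_I}$ with $I=\{1,\dots,n\}$. Integrating first in $x_{n+1},\dots,x_N$, we obtain
\begin{equation}\label{decoupled}
\E e^S\leq\E\Big[\Big(\int e^{a\phi}\bar\rho\,dx\Big)^m\Big],\qquad\phi=\frac1n\sum_{i=1}^nh(\cdot,x_i).
\end{equation}

\medskip
$\bullet$ {\em Step 3: One particle in the field $\phi$.}
Fix $x_1,\dots,x_n$. We have $\int\phi\bar\rho=0$. By convexity of the exponential and \eqref{h}, we also have $\int e^{p\phi}\bar\rho\leq B-1$, and hence $\int e^{p\phi_+}\bar\rho\leq B$. We now use $e^s\leq1+s+\frac12s^2e^{s_+}$ and H\"older's inequality with the conjugate exponents $q/2$ and $r$. Since $a^2\leq ar\leq p$,
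\[
\int e^{a\phi}\bar\rho\leq1+\frac{a^2}2\,\|\phi\|_q^2\Big(\int e^{ar\phi_+}\bar\rho\Big)^{1/r}\leq\exp\Big(\frac{pB}2\|\phi\|_q^2\Big).
\]
Inserting this in \eqref{decoupled}, and using \eqref{nm} and the value of $\eps$, we get
\[
\E e^S\leq\E\exp\Big(\frac{pqB}4\,n\|\phi\|_q^2\Big)=\E\exp\Big(\frac{n\|\phi\|_q^2}{8(4\eps)^2}\Big).
\]
Lemma~\ref{hoeffding} with $b=4\eps$ gives the proposition, with $C_*=2e^{3+q^2/16}$.\qed

\section{Appendix: the constant in front of the exponential}

We show that the factor $C$ in \eqref{mainest} cannot be replaced by $1$. Take $d=2$, $\bar\rho\equiv1$, and $V$ as in \eqref{logpot} with
\[
4\sigma^2/\log(4/3)<\lambda^2<16\sigma^2,
\]
which is possible because $\log(4/3)>1/4$. In this case entropy solutions exist for initial data of finite free energy \cite[Proposition 4.1]{BJW}. Suppose that for some $C,\theta>0$ they all satisfy
\begin{equation}\label{false}
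\HN(t)+|\KN(t)|\leq e^{Ct}\big(\HN(0)+|\KN(0)|+CN^{-\theta}\big).
\end{equation}

Let $\nu$ be the smooth short time solution of \eqref{limit} with a smooth positive initial density $\nu^0$. Let $\rho_N$ be an entropy solution starting from $(\nu^0)^{\otimes N}$. By convexity we may symmetrize it. Theorem~\ref{main} shows that its entropy and modulated energy relative to $\nu$ tend to $0$, and that $\rho_{N,1}\to\nu$ in $L^1$. Replacing the reference $\nu$ by $1$ changes these two quantities by integrals of fixed bounded functions against $\rho_{N,1}$. Therefore
\[
\HN\to\mathcal H=\int\nu\log\nu,\qquad\KN\to\mathcal K=\frac1{2\sigma}\int(\nu-1)\,V\star(\nu-1).
\]
If $\mathcal K(0)\leq0$, then \eqref{false} gives $(\mathcal H-\mathcal K)(t)\leq e^{Ct}(\mathcal H-\mathcal K)(0)$. Differentiating at $t=0$ with \eqref{limit}, we find
\begin{equation}\label{false2}
\frac1\sigma\int\nu^0|\nabla V\star\nu^0|^2-\sigma\int\frac{|\nabla\nu^0|^2}{\nu^0}\leq C\,(\mathcal H-\mathcal K)(0).
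\end{equation}

Let $\nu^0$ be the periodization of $(\pi\delta^2)^{-1}e^{-|x|^2/\delta^2}$, and let $\delta\to0$. Then $\mathcal K(0)=\frac\lambda{2\sigma}\log\delta+O(1)$ is negative, and the right-hand side of \eqref{false2} is $O(|\log\delta|)$. Periodization does not increase the Fisher information, so $\int|\nabla\nu^0|^2/\nu^0\leq4\delta^{-2}$. By Newton's theorem, $\delta\,(\nabla V\star\nu^0)(\delta z)\to\lambda(1-e^{-|z|^2})z/|z|^2$. Fatou's lemma then gives
\[
\liminf_{\delta\to0}\,\delta^2\int\nu^0|\nabla V\star\nu^0|^2\geq\lambda^2\int_0^\infty e^{-s}(1-e^{-s})^2\,\frac{ds}s=\lambda^2\log\frac43.
\]
By the choice of $\lambda$, the left-hand side of \eqref{false2} is at least $c\,\delta^{-2}$ for small $\delta$, a contradiction.

\section*{Conclusion}

The subcritical condition enters the proof only through the integrability of $e^{-V/(2\sigma)}$ to some power larger than one, and Theorem~\ref{main} remains true with this assumption in place of \eqref{V2}. Proposition~\ref{LD} uses neither the geometry of the torus nor any regularity of the kernel or of the background.

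Two questions are left untouched.
\begin{itemize}
\item The size $n$ of the small group must be proportional to $N$, and the proportion tends to zero as $\lambda\to2d\sigma$. The argument thus says nothing about the critical case.
\item The condition \eqref{V3} makes the kernel $g$ bounded. It would be interesting to treat in the same way an additional repulsive singularity stronger than logarithmic, as considered in the remark after Theorem 2.1 of \cite{BJW}.
\end{itemize}

\end{document}
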